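\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[No Borel criterion for spectrality]{The spectrality of measures in $\R^d$ admits no Borel criterion}
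\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A probability measure on $\R^d$ is spectral if its $L^2$ space has an orthonormal basis of exponentials. We prove that, for every $d\ge1$, the spectral measures form a complete analytic set. Hence no condition built from countably many tests on a measure or its Fourier transform is both necessary and sufficient for spectrality. The proof assigns to each tree, continuously, a measure on the line whose spectra correspond, up to translation and reflection, exactly to the infinite branches of the tree. These measures can be taken arbitrarily close to any non-atomic, compactly supported infinite convolution on the line, and with the same support. In contrast, we show that the measures with a Fourier frame form a Borel set.
\end{abstract}

\maketitle

\section{Introduction}

Write $\PP(\R^d)$ for the Polish space of Borel probability measures on $\R^d$, with the topology of weak convergence, and put $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. A set $\Lambda\subseteq\R^d$ is \emph{orthogonal} for $\mu\in\PP(\R^d)$ if $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal system in $L^2(\mu)$. If this system is also complete, then $\Lambda$ is a \emph{spectrum} and $\mu$ is a \emph{spectral measure}. If $\Lambda$ is a spectrum, so are $\tau+\Lambda$ and $\tau-\Lambda$ for all $\tau\in\R^d$.

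The search for a description of these measures began with Fuglede \cite{Fug}. He conjectured that normalized Lebesgue measure on a set is spectral exactly when the set tiles by translations. The conjecture fails for $d\ge3$ by work of Tao \cite{Tao}, Kolountzakis and Matolcsi \cite{KM} and others, and planar counterexamples appear in a recent preprint of Zhang \cite{Zha}. On the line, the spectra of bounded sets are very rigid. They are periodic \cite{IK}, and after normalization they are rational \cite{FS}.

Singular continuous examples were first found by Jorgensen and Pedersen \cite{JP}. Their construction was extended by Strichartz \cite{Str} to infinite convolutions
\begin{equation}\label{eq:conv}
\delta_{R_1^{-1}B_1}*\delta_{(R_2R_1)^{-1}B_2}*\delta_{(R_3R_2R_1)^{-1}B_3}*\cdots .
\end{equation}
Here $\delta_A$ is the uniform measure on a finite set $A$, and each $(R_n,B_n)$ is an \emph{admissible pair}. This means that $R_n$ is an expanding integer matrix, $B_n\subseteq\Z^d$ is finite, and $\delta_{R_n^{-1}B_n}$ has a spectrum in $\Z^d$. A constant sequence of pairs always gives a spectral measure \cite{LW,DHL}. For general sequences, An, Fu and Lai \cite{AFL} and Li and Wang \cite{LiW} obtained sufficient conditions from the rescaled tails of \eqref{eq:conv}. These conditions involve equi-positivity and the integral periodic zero set
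\[
\mathcal Z(\nu)=\{\xi\in\R^d:\wh\nu(\xi+k)=0\text{ for all }k\in\Z^d\}.
\]
Further sufficient conditions are given in \cite{MZ}. Necessary conditions, and complete answers for special digit sets, continue to appear; see for instance \cite{Lu,CDL}. All of these results are partial answers to one question.
\begin{quote}
\emph{Is there a condition on a measure that is necessary and sufficient for it to be spectral?}
\end{quote}

The definition is itself such a condition, but it requires a search through all infinite sequences of frequencies. A criterion ought to remove this search. Start from inequalities between values of $\wh\mu$, or between masses of cubes, and combine them by negation and by countable conjunction and disjunction. Every condition obtained in this way defines a Borel subset of $\PP(\R^d)$. For example, the condition $\mathcal Z(\mu)=\emptyset$ defines an open set. Our main result is that spectrality cannot be expressed in this way.

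A subset of a Polish space is \emph{analytic} if it is a continuous image of a Borel subset of a Polish space. An analytic set is \emph{complete analytic} if every analytic subset of $\N^\N$ is its preimage under some continuous map. Such a set is never Borel.

\begin{theorem}\label{thm:main}
For every $d\ge1$, the set of spectral measures is a complete analytic subset of $\PP(\R^d)$. In particular, it is not a Borel set.
\end{theorem}

\begin{remark}
The model for this statement is the theorem of Kaufman \cite{Kau} and Solovay that the closed sets of uniqueness for trigonometric series do not form a Borel set; see \cite{KL}. Foreman, Rudolph and Weiss \cite{FRW} proved a result of the same kind for isomorphism of ergodic transformations. We know of no earlier result on the descriptive complexity of spectrality.
\end{remark}

We deduce Theorem \ref{thm:main} from a construction of measures with prescribed spectra. Let $\N^{<\N}$ be the set of finite sequences of positive integers, including the empty sequence $\emptyset$. We write $|t|$ for the length of $t$, and $s\prec t$ if $s$ is a proper initial segment of $t$. A \emph{tree} is a nonempty set $T\subseteq\N^{<\N}$ that is closed under taking initial segments. The trees form a compact space $\Tr\subseteq\{0,1\}^{\N^{<\N}}$. The set of \emph{infinite branches} of $T$ is
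\[
[T]=\{b\in\N^\N: b|n\in T\text{ for all }n\}.
\]
Given real numbers $(\lambda_s)_{s\in T}$, we put, for $t\in T$ and $b\in[T]$,
\[
\Lambda_t=\{\lambda_s:s\preceq t\},\qquad \Lambda_b=\{\lambda_{b|n}:n\ge0\},\qquad
D_T=\{\pm(\lambda_t-\lambda_s):t\in T,\ s\prec t\}.
\]

\begin{theorem}\label{thm:tree}
Let $\sigma\in\PP(\R)$ be non-atomic with compact support $K$, and let $\UU$ be a neighborhood of $\sigma$. There are a continuous map $T\mapsto\mu_T$ from $\Tr$ to $\UU$ and, for each $T$, distinct integers $\lambda_s\ge0$ $(s\in T)$ with $\lambda_\emptyset=0$, such that the following hold.

{\rm(i)} The measure $\mu_T$ is non-atomic and has support $K$.

{\rm(ii)} The set of real zeros of $\wh{\mu_T}$ is exactly $D_T$.

{\rm(iii)} For $f\in L^2(\mu_T)$ and $\ep>0$ there is $n$ such that $\dist(f,\spn E(\Lambda_t))<\ep$ for every $t\in T$ with $|t|\ge n$.

{\rm(iv)} The spectra of $\mu_T$ are exactly the sets $\tau\pm\Lambda_b$ with $\tau\in\R$ and $b\in[T]$. If $[T]=\emptyset$, then every orthogonal set for $\mu_T$ is finite.

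\noindent
Instead of integers, the $\lambda_s$ with $s\neq\emptyset$ may be taken to be positive numbers that are linearly independent over $\Q$.
\end{theorem}

The closest earlier results describe the orthogonal sets of a given measure. Dutkay, Han and Sun \cite{DHS} parametrized the maximal orthogonal sets of the Jorgensen--Pedersen measure by labelings of a binary tree, and An and Lai \cite{AL} found arbitrarily sparse spectra for self-affine measures. In Theorem \ref{thm:tree} the tree is given, and the measure is built to fit it.

Taking $\sigma$ to be an infinite convolution shows that every Borel criterion already fails arbitrarily near the standard examples.

\begin{corollary}\label{cor:conv}
Let $\sigma$ be a compactly supported infinite convolution \eqref{eq:conv} on $\R$, with $\#B_n\ge2$ for infinitely many $n$. Let $\mathcal B\subseteq\PP(\R)$ be any Borel set. Then every neighborhood of $\sigma$ contains a measure $\mu$, with the same support as $\sigma$, for which one of the following holds:

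{\rm(a)} $\mu$ has a spectrum in $\Z$, and $\mu\notin\mathcal B$;

{\rm(b)} $\mu$ has no infinite orthogonal set, and $\mu\in\mathcal B$.
\end{corollary}

\begin{remark}
The measures $\mu_T$ are not themselves of the form \eqref{eq:conv}, since the sets $D_T$ that we construct contain no infinite arithmetic progression. We do not decide whether spectrality is a Borel condition within the class \eqref{eq:conv}.
\end{remark}

Next we show that Theorem \ref{thm:main} depends both on orthogonality and on singularity. The system $E(\Lambda)$ is a \emph{Fourier frame} for $\mu$ if $\sum_{\lambda\in\Lambda}|\langle f,e_\lambda\rangle|^2$ lies between two positive constant multiples of $\|f\|^2$, uniformly in $f\in L^2(\mu)$. The following result comes from explicit necessary and sufficient conditions (see Theorems \ref{thm:frame} and \ref{thm:L2}).

\begin{theorem}\label{thm:borel}
For every $d\ge1$, the following subsets of $\PP(\R^d)$ are Borel:

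{\rm(i)} the set of measures that admit a Fourier frame;

{\rm(ii)} the set of spectral measures that have a square integrable density.
\end{theorem}

We give two examples of Theorem \ref{thm:tree}. In both, $\sigma$ is the middle-third Cantor measure, so that $\mu_T$ is singular continuous.

\begin{example}
The set $\Lambda_b$ has minimum $0$ and is unbounded above. Hence different branches give spectra that are not related by a translation or a reflection. A tree with $k$ infinite branches, $k\in\{1,2,\ldots,\aleph_0\}$, therefore gives a measure with exactly $k$ spectra up to these symmetries. In particular, a singular continuous measure can have an essentially unique spectrum. If the frequencies are rationally independent, then $(\lambda-\lambda')/(\lambda-\lambda'')$ is irrational for any three distinct points of any spectrum. So the rationality theorem of \cite{FS} does not extend to singular measures.
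\end{example}

\begin{example}\label{ex:local}
Let $T$ be the tree of strictly decreasing finite sequences. It has arbitrarily long nodes and no infinite branch. By (iii), any finitely many functions in $L^2(\mu_T)$ can be approximated as closely as we wish from the span of one finite orthonormal system of exponentials. By (iv), there is no infinite orthonormal system of exponentials.
\end{example}

The construction adds one frequency at a time. Each step multiplies the measure by a factor of the kind used in Riesz products \cite{Rie}, with a function in place of the constant coefficient. This function is the part of a test exponential that the earlier frequencies have missed. Completeness then follows from the divergence of a series, as in the theory of weak greedy algorithms \cite{Tem}.

In Section \ref{sec:pre} we collect general facts on spectrality and identify the orthogonal sets allowed by $D_T$. Section \ref{sec:zero} removes unwanted zeros of the Fourier transform. Section \ref{sec:key} contains the step that adds a frequency. Theorems \ref{thm:main} and \ref{thm:tree} and Corollary \ref{cor:conv} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:borel} in Section \ref{sec:borel}.

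\section{Spectrality of measures}\label{sec:pre}

We use the Fourier transform $\wh\mu(\xi)=\int e_{-\xi}\D\mu$. The map $(\mu,\xi)\mapsto\wh\mu(\xi)$ is jointly continuous on $\PP(\R^d)\times\R^d$. In $L^2(\mu)$ we have $\langle e_\xi,e_\lambda\rangle=\wh\mu(\lambda-\xi)$. Thus $\Lambda$ is orthogonal for $\mu$ exactly when $\wh\mu$ vanishes on $(\Lambda-\Lambda)\setminus\{0\}$. Put
\[
Q_{\mu,\Lambda}(\xi)=\sum_{\lambda\in\Lambda}|\wh\mu(\lambda-\xi)|^2 .
\]
The first lemma is a form of the criterion of Jorgensen and Pedersen \cite{JP}.

\begin{lemma}\label{lem:Q}
Let $\Xi\subseteq\R^d$ be dense. Then $\spn E(\Xi)$ is dense in $L^2(\mu)$. If $\Lambda$ is orthogonal for $\mu$, then
\begin{equation}\label{eq:Q}
1-Q_{\mu,\Lambda}(\xi)=\dist\big(e_\xi,\spn E(\Lambda)\big)^2,
\end{equation}
and $\Lambda$ is a spectrum if and only if $Q_{\mu,\Lambda}=1$ on $\Xi$.
\end{lemma}

\begin{proof}
If $f$ is orthogonal to $E(\Xi)$, then the continuous function $\wh{f\mu}$ vanishes on $\Xi$. It therefore vanishes everywhere, and $f=0$. Identity \eqref{eq:Q} is Bessel's identity. The last assertion follows from these two facts.
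\end{proof}

\begin{lemma}\label{lem:analytic}
The set of spectral measures is analytic in $\PP(\R^d)$.
\end{lemma}

\begin{proof}
Let $J$ be $\{1,\ldots,n\}$ or $\N$. Consider the pairs $(\mu,(\lambda_j)_{j\in J})$ such that $\wh\mu(\lambda_i-\lambda_j)=0$ for $i\ne j$ and $\sum_j|\wh\mu(\lambda_j-\xi)|^2=1$ for all $\xi\in\Q^d$. They form a Borel subset of $\PP(\R^d)\times(\R^d)^J$. By Lemma \ref{lem:Q}, the set of spectral measures is the union of the projections of these countably many Borel sets.
\end{proof}

We need one classical result from descriptive set theory.

\begin{theorem}[{\cite[Theorem 27.1]{Kec}}]\label{thm:IF}
The set $\mathrm{IF}=\{T\in\Tr:[T]\ne\emptyset\}$ is a complete analytic subset of $\Tr$.
\end{theorem}

A \emph{chain} in a tree is a set of nodes, any two of which are comparable under $\preceq$. The next lemma determines all orthogonal sets once the zero set is known to be $D_T$.

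\begin{lemma}\label{lem:chain}
Let $T$ be a tree and let $(\lambda_s)_{s\in T}$ be distinct nonnegative numbers with $\lambda_\emptyset=0$. Suppose that $\lambda_t\ge6\lambda_s$ whenever $\lambda_t>\lambda_s$. If $\Lambda\subseteq\R$ is nonempty and $\Lambda-\Lambda\subseteq D_T\cup\{0\}$, then
\[
\Lambda=\tau\pm\{\lambda_s:s\in C\}
\]
for some $\tau\in\R$, some choice of sign and some chain $C\subseteq T$.
\end{lemma}

\begin{proof}
We first claim that, for integers $m_s$,
\begin{equation}\label{eq:free}
\sum_s m_s\lambda_s=0,\quad \sum_s m_s=0,\quad \sum_s|m_s|\le6
\quad\Longrightarrow\quad m_s=0\text{ for all }s.
\end{equation}
Suppose that $m_t\ne0$ for some $t\ne\emptyset$, and take such a $t$ with $\lambda_t$ largest. The other terms of the first sum add up to at most $\frac56\lambda_t$ in modulus, which is impossible. So $m_t=0$ for $t\ne\emptyset$, and the second equation gives $m_\emptyset=0$. In particular, a nonzero number has at most one representation as $\lambda_s-\lambda_t$.

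After a translation we may assume that $0\in\Lambda$, and we may assume that $\Lambda\neq\{0\}$. Each nonzero $x\in\Lambda$ has the form $\lambda_{p(x)}-\lambda_{q(x)}$ with $p(x)\ne q(x)$. Let $x,y\in\Lambda$ be distinct and nonzero. Then
\[
\lambda_{p(x)}+\lambda_{q(y)}-\lambda_{q(x)}-\lambda_{p(y)}=x-y\in D_T .
\]
By \eqref{eq:free}, one of the two added terms on the left has the same index as one of the two subtracted terms. Hence $p(x)=p(y)$ or $q(x)=q(y)$.

It follows that $p$ or $q$ is constant. Indeed, suppose that $p(x)\ne p(y)$. Then $q(x)=q(y)$, and any $z$ with $q(z)\ne q(x)$ would satisfy both $p(z)=p(x)$ and $p(z)=p(y)$.

Replacing $\Lambda$ by $-\Lambda$ if necessary, we may assume that $q$ has the constant value $q_0$. Let $C$ consist of $q_0$ and the values of $p$. Then $\Lambda=\{\lambda_s:s\in C\}-\lambda_{q_0}$. For distinct $s,t\in C$ we have $\lambda_s-\lambda_t\in D_T$. By uniqueness of the representation, $s$ and $t$ are comparable.
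\end{proof}

\section{Zero set of the Fourier transform}\label{sec:zero}

In Sections \ref{sec:zero}--\ref{sec:proofs}, $\sigma\in\PP(\R)$ is a fixed non-atomic measure with compact support $K$. We write $\PP(K)$ for the compact metrizable space of probability measures on $K$. For a finite set $Z\subseteq\R\setminus\{0\}$ with $Z=-Z$, let
\[
\DD(Z)=\big\{\mu=h\sigma\in\PP(K): h\in C(K),\ h>0,\ \wh\mu=0\text{ on }Z\big\}.
\]
Every $\mu\in\DD(Z)$ is non-atomic and has support $K$.

The Fourier transform is a complex-valued function of one real variable, so a generic perturbation should remove its zeros. We show that this can be done while the zeros in $Z$ are kept.

\begin{lemma}\label{lem:clean}
Let $\mu\in\DD(Z)$, and let $C\subseteq\R\setminus(Z\cup\{0\})$ be compact. Then every neighborhood of $\mu$ contains a measure $\nu\in\DD(Z)$ such that $\wh\nu$ has no zero in $C$.
\end{lemma}

\begin{proof}
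The set $K$ has an accumulation point, so an exponential polynomial that vanishes on $K$ vanishes identically. Hence distinct exponentials are linearly independent in $L^2(\mu)$.

Let $W$ be the real vector space of real-valued $u\in C(K)$ with $\wh{u\mu}=0$ on $Z\cup\{0\}$. Fix $\xi\in C$. The functions
\[
1,\qquad \cos2\pi zx,\quad \sin2\pi zx\quad(z\in Z,\ z>0),\qquad \cos2\pi\xi x,\quad\sin2\pi\xi x
\]
are linearly independent in $L^2(\mu)$, so their Gram matrix is invertible. Thus there are $u,v\in W$ with $\wh{u\mu}(\xi)=1$ and $\wh{v\mu}(\xi)=i$. The numbers $\wh{u\mu}(\eta)$ and $\wh{v\mu}(\eta)$ remain linearly independent over $\R$ for $\eta$ near $\xi$.

By compactness, there are a finite-dimensional subspace $F\subseteq W$ and an open set $O\supseteq C$ such that $u\mapsto\wh{u\mu}(\xi)$ maps $F$ onto $\C$ for every $\xi\in O$. The smooth map
\[
\Psi:F\times O\to\C,\qquad \Psi(u,\xi)=\wh\mu(\xi)+\wh{u\mu}(\xi),
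\]
is then a submersion. So $\Psi^{-1}(0)$ is either empty or a manifold of dimension $\dim F-1$, and its projection to $F$ has Lebesgue measure zero. Choose $u\in F$ outside this projection, with $\|u\|_\infty$ small, and take $\nu=(1+u)\mu$.
\end{proof}

\section{A key ingredient}\label{sec:key}

We now show how to add a frequency. The new exponential will be exactly orthogonal to a prescribed finite system. At the same time, it will act on fixed test functions almost like a prescribed function $w$. We begin with a standard consequence of Wiener's lemma.

\begin{lemma}\label{lem:wiener}
Let $\mu\in\PP(K)$ be non-atomic and let $\theta>0$. There are $N_j\in\theta\N$ with $N_j\to\infty$ such that
\[
\int f\,e_{qN_j}\D\mu\to0\qquad\text{for all }f\in C(K)\text{ and }q\in\{\pm1,\pm2\}.
\]
\end{lemma}

\begin{proof}
For $q\in\{1,2\}$ and $f\in C(K)$, dominated convergence gives
\[
\frac1M\sum_{n=1}^M\Big|\int f e_{q\theta n}\D\mu\Big|^2\longrightarrow
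\iint_{\{q\theta(x-y)\in\Z\}}f(x)\overline{f(y)}\D\mu(x)\D\mu(y).
\]
The limit is zero because $\mu$ has no atoms. Let $\{f_i\}_{i\ge1}$ be dense in the unit ball of $C(K)$. The nonnegative sequence
\[
a_n=\sum_{i\ge1}2^{-i}\sum_{q=1}^2\Big|\int f_ie_{q\theta n}\D\mu\Big|^2
\]
has Ces\`aro means tending to zero, so it tends to zero along a subsequence. This proves the lemma for $q>0$. The case $q<0$ follows by conjugation.
\end{proof}

\begin{theorem}\label{thm:key}
Let $\mu\in\DD(Z)$, let $\Lambda\subseteq\R$ be finite, and let $\theta>0$. Suppose that $w\in C(K)$ satisfies $\|w\|_\infty\le1/4$ and is orthogonal to $E(\Lambda)$ in $L^2(\mu)$. Then there are $N_j\in\theta\N$ with $N_j\to\infty$, and measures
\[
\nu_j\in\DD\big(Z\cup(N_j-\Lambda)\cup(\Lambda-N_j)\big),
\]
such that, for every $f\in C(K)$,
\begin{equation}\label{eq:key}
\int f\D\nu_j\to\int f\D\mu
\qquad\text{and}\qquad
\int f\,\overline{e_{N_j}}\D\nu_j\to\int f\,\overline w\D\mu .
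\end{equation}
\end{theorem}

\begin{proof}
Take $N_j$ from Lemma \ref{lem:wiener}. Let $U$ be the real span of the functions $\cos2\pi zx$ and $\sin2\pi zx$ on $K$, for $z\in Z\cup\{0\}$. Let $V$ be the complex span of $E(\Lambda)$ on $K$. Denote by $P_U$ and $P_V$ the orthogonal projections onto these spaces, in real and in complex $L^2(\mu)$ respectively. For $(u,v)\in U\times V$, define the real-valued function
\[
h_j(u,v)=1+u+(w+v)\,\overline{e_{N_j}}+\overline{(w+v)}\,e_{N_j}.
\]
Then
\[
e_{N_j}h_j(u,v)=(1+u)e_{N_j}+(w+v)+\overline{(w+v)}\,e_{2N_j}.
\]
By Lemma \ref{lem:wiener}, for fixed $(u,v)$ and every $f\in C(K)$,
\begin{equation}\label{eq:limits}
\int f\,h_j(u,v)\D\mu\to\int f(1+u)\D\mu,\qquad
\int f\,e_{N_j}h_j(u,v)\D\mu\to\int f(w+v)\D\mu .
\end{equation}

Consider the real-affine maps of the finite-dimensional space $U\times V$ into itself given by
\[
\Phi_j(u,v)=\Big(P_U\big(h_j(u,v)-1\big),\ P_V\big(e_{N_j}h_j(u,v)\big)\Big).
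\]
Since $P_Vw=0$, \eqref{eq:limits} shows that $\Phi_j$ converges pointwise to the identity. So the linear part of $\Phi_j$ tends to the identity, and $\Phi_j(0,0)\to0$. Therefore, for all large $j$, the equation $\Phi_j(u,v)=0$ has a solution $(u_j,v_j)$, and these solutions tend to zero. They tend to zero uniformly on $K$, because $U$ and $V$ are finite-dimensional.

Put $h_j=h_j(u_j,v_j)$ and $\nu_j=h_j\mu$. After discarding finitely many $j$, we have $N_j\notin\Lambda$ and
\[
h_j\ge\tfrac12-\|u_j\|_\infty-2\|v_j\|_\infty>0 .
\]
The equation $P_U(h_j-1)=0$ says that $\wh{\nu_j}=\wh\mu$ on $Z\cup\{0\}$. Thus $\nu_j$ is a probability measure, and $\wh{\nu_j}$ vanishes on $Z$. The equation $P_V(e_{N_j}h_j)=0$ says that $\wh{\nu_j}(\lambda-N_j)=0$ for all $\lambda\in\Lambda$. By conjugation, $\wh{\nu_j}(N_j-\lambda)=0$ as well.

Finally, $\|h_j-h_j(0,0)\|_\infty\to0$. So \eqref{eq:key} follows from \eqref{eq:limits} with $u=v=0$, after conjugating the second limit.
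\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:tree} and Corollary \ref{cor:conv}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Fix a compatible metric on $\PP(K)$, and fix the following data:
\begin{itemize}
\item an enumeration $s_0=\emptyset,s_1,s_2,\ldots$ of $\N^{<\N}$ in which every sequence comes after its proper initial segments;
\item an enumeration $\xi_0,\xi_1,\ldots$ of $\Q$;
\item an enumeration $I_1,I_2,\ldots$ of the open intervals with rational endpoints that meet $K$;
\item positive numbers $\theta_1,\theta_2,\ldots$, which are either all equal to $1$ or linearly independent over $\Q$, according to the version of the theorem being proved.
\end{itemize}
For $n\ge1$, let $\iota(n)$ be the exponent of $2$ in $n$. The set $\{n:\iota(n)=i\}$ is an infinite arithmetic progression, so
\begin{equation}\label{eq:div}
\sum_{\iota(n)=i}\frac1n=\infty\qquad\text{for every }i\ge0 .
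\end{equation}

\smallskip
\textbf{Step 1: the construction.}
Let $T$ be a tree. Then $T_k=T\cap\{s_0,\ldots,s_k\}$ is a finite tree. By induction on $k$ we construct numbers $\lambda_s$ for $s\in T_k$, a measure $\sigma_k\in\DD(Z_k)$ where $Z_k=D_{T_k}$, and an open neighborhood $\UU_k$ of $\sigma_k$ in $\PP(K)$.

We start with $\lambda_\emptyset=0$, $Z_0=\emptyset$, $\sigma_0=\sigma$ and any open neighborhood $\UU_0\subseteq\UU$ of $\sigma$ in $\PP(K)$. For $k\ge1$ we require that $\overline{\UU_k}\subseteq\UU_{k-1}$, that $\UU_k$ has diameter at most $1/k$, and that the following hold.

\smallskip
(a) For every $\nu\in\UU_k$, the function $\wh\nu$ has no zero in the compact set
\[
C_k=\{\xi\in[-k,k]:\dist(\xi,Z_k\cup\{0\})\ge1/k\}.
\]

(b) Every $\nu\in\UU_k$ satisfies $\nu(I_k)>0$ and $\max_x\nu(\{x\})<1/k$.

(c) Suppose that $t=s_k$ belongs to $T$. Put $n=|t|$, $\xi=\xi_{\iota(n)}$ and $\Lambda=\{\lambda_s:s\prec t\}$. Then
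\begin{equation}\label{eq:growth}
\lambda_t\in\theta_k\N,\qquad \lambda_t>k+6\max_{s\in T_{k-1}}\lambda_s,
\end{equation}
and every $\nu\in\UU_k$ satisfies
\begin{equation}\label{eq:gain}
|\wh\nu(\lambda_t-\xi)|>\frac{1-Q_{\nu,\Lambda}(\xi)}{8\sqrt n}-2^{-n}.
\end{equation}

\smallskip
Each of these conditions on $\nu$ is open. For (a) and \eqref{eq:gain}, this follows from the joint continuity of the Fourier transform. For (b), it holds because $\nu\mapsto\nu(I_k)$ is lower semicontinuous and $\nu\mapsto\max_x\nu(\{x\})$ is upper semicontinuous on $\PP(K)$.

Assume that stage $k-1$ is complete, and write $\mu=\sigma_{k-1}$. If $s_k\notin T$, then $Z_k=Z_{k-1}$, and we put $\mu'=\mu$ and $\mathcal V=\UU_{k-1}$.

Suppose that $t=s_k\in T$, and use the notation of (c). The set $\Lambda$ has $n$ elements. It is orthogonal for $\mu$, since its nonzero differences lie in $Z_{k-1}$. With inner products taken in $L^2(\mu)$, let
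\[
g=e_\xi-\sum_{\lambda\in\Lambda}\langle e_\xi,e_\lambda\rangle e_\lambda .
\]
Then $g$ is orthogonal to $E(\Lambda)$, and $\langle e_\xi,g\rangle=\|g\|^2=1-Q_{\mu,\Lambda}(\xi)$. By the Cauchy--Schwarz and Bessel inequalities,
\[
\|g\|_\infty\le1+\sqrt n\le2\sqrt n .
\]
Apply Theorem \ref{thm:key} with $Z=Z_{k-1}$, $\theta=\theta_k$ and $w=g/(8\sqrt n)$. By \eqref{eq:key}, we have $\nu_j\to\mu$ and
\[
\wh{\nu_j}(N_j-\xi)=\int e_\xi\overline{e_{N_j}}\D\nu_j\longrightarrow\langle e_\xi,w\rangle=\frac{1-Q_{\mu,\Lambda}(\xi)}{8\sqrt n}.
\]
Also $Q_{\nu_j,\Lambda}(\xi)\to Q_{\mu,\Lambda}(\xi)$. So we can choose $j$ such that $\lambda_t=N_j$ satisfies \eqref{eq:growth}, and $\mu'=\nu_j$ lies in $\UU_{k-1}$ and satisfies \eqref{eq:gain}. The node $t$ has no extension in $T_k$, so
\[
Z_k=Z_{k-1}\cup(\lambda_t-\Lambda)\cup(\Lambda-\lambda_t).
\]
Thus $\mu'\in\DD(Z_k)$. Let $\mathcal V$ be the set of $\nu\in\UU_{k-1}$ that satisfy \eqref{eq:gain}.

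In both cases, $\mathcal V$ is an open subset of $\UU_{k-1}$ that contains $\mu'\in\DD(Z_k)$. Lemma \ref{lem:clean} gives $\sigma_k\in\mathcal V\cap\DD(Z_k)$ such that $\wh{\sigma_k}$ has no zero in $C_k$. This measure is non-atomic and has support $K$, so it satisfies the inequalities in (b). A sufficiently small open ball $\UU_k$ around $\sigma_k$ now meets all the requirements.

The only information about $T$ used up to stage $k$ is the finite tree $T_k$. We make the choices at stage $k$ once for each possible value of $T_k$. Then $\UU_k$ depends only on $T_k$.

The compact sets $\overline{\UU_k}$ shrink to a single measure $\mu_T$. It belongs to every $\UU_k$, and $\sigma_k\to\mu_T$. If $T_k=T'_k$ with $k\ge1$, then the distance between $\mu_T$ and $\mu_{T'}$ is at most $1/k$. Hence $T\mapsto\mu_T$ is a continuous map into $\UU$. By \eqref{eq:growth}, the $\lambda_s$ satisfy the hypotheses of Lemma \ref{lem:chain}. The nonzero ones are integers or are rationally independent, according to the choice of the $\theta_k$. Assertion (i) follows from (b).

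\smallskip
\textbf{Step 2: proof of (ii).}
We have $D_T=\bigcup_kZ_k$. If $z\in Z_k$, then $\wh{\sigma_l}(z)=0$ for all $l\ge k$, and so $\wh{\mu_T}(z)=0$. By \eqref{eq:growth}, every element of $Z_k\setminus Z_{k-1}$ has modulus greater than $k$. Hence $D_T$ is closed. Any $\xi\notin D_T\cup\{0\}$ therefore lies in $C_k$ for all large $k$, and (a) gives $\wh{\mu_T}(\xi)\ne0$. Since $\wh{\mu_T}(0)=1$, this proves (ii). In particular, all the sets $\Lambda_t$ and $\Lambda_b$ are orthogonal for $\mu_T$.

\smallskip
\textbf{Step 3: proof of (iii).}
Fix $i\ge0$. Let $t\in T$ have length $n\ge2^i$, and put
\[
\delta=1-Q_{\mu_T,\Lambda_t}(\xi_i)\ge0,\qquad J=\{1\le m\le n:\iota(m)=i\}.
\]
For $m\in J$, apply \eqref{eq:gain} to the node $t|m$ and to $\nu=\mu_T$. The set $\Lambda$ that occurs there is contained in $\Lambda_t$, so
\[
\frac{\delta}{8\sqrt m}\le|\wh{\mu_T}(\lambda_{t|m}-\xi_i)|+2^{-m}.
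\]
Take $\ell^2$ norms over $m\in J$. By Bessel's inequality, the first term on the right has norm at most $1$. So does the second. Using \eqref{eq:Q}, we obtain
\[
\dist\big(e_{\xi_i},\spn E(\Lambda_t)\big)^2=\delta\le16\Big(\sum_{m\le n,\ \iota(m)=i}\frac1m\Big)^{-1/2}.
\]
By \eqref{eq:div}, the right side tends to zero as $n\to\infty$. This proves (iii) for $f=e_{\xi_i}$. These functions span a dense subspace by Lemma \ref{lem:Q}, so (iii) holds for every $f$.

\smallskip
\textbf{Step 4: proof of (iv).}
If $b\in[T]$, then $\Lambda_b$ is orthogonal, and it is complete by (iii). Hence all the sets $\tau\pm\Lambda_b$ are spectra.

Now let $\Lambda$ be any infinite orthogonal set. By (ii) and Lemma \ref{lem:chain}, we have $\Lambda=\tau\pm\{\lambda_s:s\in C\}$ for an infinite chain $C\subseteq T$. This chain lies on an infinite branch $b$. So $[T]\ne\emptyset$ and $\Lambda\subseteq\tau\pm\Lambda_b$. Every spectrum of the non-atomic measure $\mu_T$ is infinite, and is maximal among orthogonal sets. Hence every spectrum equals some $\tau\pm\Lambda_b$.
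\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set of spectral measures is analytic by Lemma \ref{lem:analytic}. Apply Theorem \ref{thm:tree} with any $\sigma$ as in its statement. By (iv), $\mu_T$ is spectral if and only if $T\in\mathrm{IF}$.

Let $\mu_T'\in\PP(\R^d)$ be the image of $\mu_T$ under $x\mapsto(x,0,\ldots,0)$. The restrictions of the exponentials on $\R^d$ to the first axis are exactly the exponentials on $\R$. So $\mu_T'$ is spectral if and only if $\mu_T$ is. Thus $\mathrm{IF}$ is the preimage of the set of spectral measures under the continuous map $T\mapsto\mu_T'$, and Theorem \ref{thm:IF} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conv}]
The elements of $B_n$ are distinct modulo $R_n$, since integer frequencies must separate the points of $R_n^{-1}B_n$. Hence the convolution of the first $n$ factors in \eqref{eq:conv} is uniform on $\#B_1\cdots\#B_n$ points. Further convolution cannot increase the largest atom, so $\sigma$ is non-atomic.

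Apply Theorem \ref{thm:tree} with integer frequencies and the given neighborhood. The set $\{T:\mu_T\in\mathcal B\}$ is Borel, so it differs from $\mathrm{IF}$. Take $T$ in the symmetric difference of these two sets. By (i) and (iv), $\mu_T$ has the same support as $\sigma$, and it satisfies (a) if $T\in\mathrm{IF}$ and (b) otherwise.
\end{proof}

\section{Fourier frames and square integrable densities}\label{sec:borel}

In Example \ref{ex:local}, finite orthogonal sets from different branches cannot be combined. For frames, a bounded amount of overlap is harmless, and finite pieces can be glued together. Frames were also assembled from finite pieces in \cite{NOU,LaiW}. We use this idea to obtain a criterion that is valid for every measure.

Let $\mu\in\PP(\R^d)$ and let $q_1,q_2,\ldots$ enumerate $\Q^d$. Let $P_n$ be the orthogonal projection of $L^2(\mu)$ onto $\spn\{e_{q_1},\ldots,e_{q_n}\}$, with $P_0=0$. By Lemma \ref{lem:Q}, $P_n\to I$ strongly. For a countable set $F\subseteq\R^d$, put $A_Ff=(\langle f,e_\lambda\rangle)_{\lambda\in F}$, measured in the $\ell^2$ norm.

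\begin{theorem}\label{thm:frame}
The measure $\mu$ has a Fourier frame if and only if there is $M\in\N$ with the following property. For every $n\ge0$ and every rational $\ep>0$ there is $m\ge0$, with $m=0$ if $n=0$, such that for every $m'>m$ some finite set $F\subseteq\Q^d$ satisfies
\begin{equation}\label{eq:shell}
\begin{gathered}
\|A_F\|\le M,\qquad \|A_FP_n\|\le\ep,\\
\|(P_{m'}-P_m)f\|\le M\|A_Ff\|+\ep\|f\|\quad\text{for all }f\in L^2(\mu).
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $E(\Lambda)$ is a frame. Then $A_\Lambda$ has a bounded left inverse $S$. Take an integer $M>\max\{\|A_\Lambda\|,\|S\|\}$. For $F\subseteq\Lambda$, let $\pi_F$ be the corresponding coordinate projection in $\ell^2(\Lambda)$.

Let $n$ and $\ep$ be given. The operator $A_\Lambda P_n$ has finite rank, so there is a finite set $F_0\subseteq\Lambda$ with $\|(I-\pi_{F_0})A_\Lambda P_n\|<\ep$. The operator $S\pi_{F_0}$ has finite rank, so there is $m$ with $\|(I-P_m)S\pi_{F_0}\|<\ep/(3M)$. If $n=0$, we take $F_0=\emptyset$ and $m=0$. Given $m'>m$, the operator $P_{m'}S$ has finite rank, so there is a finite set $F\subseteq\Lambda\setminus F_0$ with $\|P_{m'}S(I-\pi_{F_0\cup F})\|<\ep/(3M)$. Applying $P_{m'}-P_m$ to
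\[
f=S\pi_FA_\Lambda f+S\pi_{F_0}A_\Lambda f+S(I-\pi_{F_0\cup F})A_\Lambda f
\]
gives the third inequality of \eqref{eq:shell}, with $2\ep/3$ in place of $\ep$. The first two inequalities hold strictly. The map $\lambda\mapsto e_\lambda$ is continuous into $L^2(\mu)$, so \eqref{eq:shell} still holds after we move the points of $F$ to nearby distinct rational points.

Conversely, assume the property. If \eqref{eq:shell} can be satisfied for a value of $m$ and all $m'>m$, then the same is true for every larger value of $m$. Put $\ep_k=2^{-k-2}$ and $n_0=n_1=m_0=0$. For $k=0,1,2,\ldots$ make three choices in turn:
\begin{itemize}
\item choose $m_{k+1}>m_k$ suitable for $(n_{k+1},\ep_{k+1})$;
\item choose $F_k$ satisfying \eqref{eq:shell} with $(n,\ep,m,m')=(n_k,\ep_k,m_k,m_{k+1})$;
\item choose $n_{k+2}\ge n_{k+1}$ such that $F_k\subseteq\{q_1,\ldots,q_{n_{k+2}}\}$.
\end{itemize}
Then $A_{F_k}=A_{F_k}P_{n_{k+2}}$, and so
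\[
\|A_{F_k}f\|\le M\|(P_{n_{k+2}}-P_{n_k})f\|+\ep_k\|f\| .
\]
The projections $P_{n_{k+2}}-P_{n_k}$ are mutually orthogonal for even $k$, and also for odd $k$. Writing $\Sigma(f)=(\sum_k\|A_{F_k}f\|^2)^{1/2}$, we get
\[
\Sigma(f)\le(\sqrt2M+\tfrac12)\|f\|\le2M\|f\| .
\]
The third inequality of \eqref{eq:shell} gives
\[
\|f\|=\Big(\sum_k\|(P_{m_{k+1}}-P_{m_k})f\|^2\Big)^{1/2}\le M\,\Sigma(f)+\tfrac12\|f\| .
\]
Taking $f=e_\lambda$ in the upper bound shows that each $\lambda$ lies in at most $4M^2$ of the sets $F_k$. Hence $E(\bigcup_kF_k)$ is a frame.
\end{proof}

For a square integrable density, the phenomenon of Example \ref{ex:local} cannot occur. The proof is the usual weak limit argument for spectra; compare \cite[Section 3]{GL}.

\begin{theorem}\label{thm:L2}
Suppose that $\mu\in\PP(\R^d)$ has a square integrable density. Then $\mu$ is spectral if and only if, for every $n\ge1$, there is a finite orthogonal set $\Lambda_n$ with
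\begin{equation}\label{eq:L2}
\int_{[-n,n]^d}\big(1-Q_{\mu,\Lambda_n}(\xi)\big)\D\xi\le\frac1n .
\end{equation}
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem:Q} and monotone convergence.

For sufficiency, note that $\wh\mu$ has no zero near the origin. So the sets $\Lambda_n$ are uniformly separated. Along a subsequence, their counting measures converge vaguely to the counting measure of a separated set $\Lambda$. This set is orthogonal because $\wh\mu$ is continuous.

Fix a cube $C$ and put $G(\lambda)=\int_{\lambda-C}|\wh\mu|^2$. The function $G$ is continuous, and $\int_CQ_{\mu,\Lambda_n}=\sum_{\lambda\in\Lambda_n}G(\lambda)$. The cubes $\lambda-C$, $\lambda\in\Lambda_n$, have uniformly bounded overlap, and $\wh\mu\in L^2(\R^d)$. Hence the terms with $|\lambda|>r$ contribute an amount that tends to zero as $r\to\infty$, uniformly in $n$. Passing to the limit and using \eqref{eq:L2}, we get $\int_C(1-Q_{\mu,\Lambda})=0$. Therefore $Q_{\mu,\Lambda}=1$ almost everywhere, and $\Lambda$ is a spectrum by Lemma \ref{lem:Q}.
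\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
(i) It suffices to test \eqref{eq:shell} on the countably many $f$ that are finite combinations of $E(\Q^d)$ with coefficients in $\Q+i\Q$. The inner products of these functions are continuous in $\mu$. By the Gram--Schmidt process, every norm that then occurs is a Borel function of $\mu$. All the other quantifiers in Theorem \ref{thm:frame} range over countable sets.

(ii) The condition $\wh\mu\in L^2(\R^d)$ is Borel, since $\mu\mapsto\int|\wh\mu|^2$ is lower semicontinuous. Fix $n,m,r\in\N$. Consider the measures $\mu$ for which \eqref{eq:L2} holds with some orthogonal set of $m$ points in $[-r,r]^d$. By compactness and the joint continuity of the Fourier transform, they form a closed set. The assertion now follows from Theorem \ref{thm:L2}.
\end{proof}

\end{document}
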